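\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pr}{\mathrm{pr}}

\title{Natural Operations and the Intersection $A_\infty$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of F.~Ivorra's theorem that Rost's cycle complex $C^*(X,M)$ of a smooth scheme, with coefficients in a cycle module with a ring structure, is an $A_\infty$-algebra lifting the intersection product. We consider multilinear operations on the cycle complexes of all $X$-schemes which commute with flat pullbacks and proper pushforwards. The ordinary deformation to the normal cone of the diagonal shows that a closed operation of negative degree is a boundary, and the higher products follow by induction. No higher deformation space, auxiliary complex or perturbation lemma is needed.
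\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth scheme over a field $k$. In W.~Fulton's theory \cite{Fulton}, two cycle classes on $X$ are multiplied by specializing their cross product to the normal bundle $N$ of the diagonal, and then descending from $N$ to $X$ by homotopy invariance. M.~Rost \cite{Rost} carried out both steps on the \emph{cycle complex} $C^*(X,M)$, whose terms are
$$C^p(X,M,w)=\bigoplus_{x\in X^{(p)}}M_{w-p}(\kappa(x)).$$
Here $M$ is any cycle module with a ring structure, for instance Milnor K-theory. The product so obtained is associative up to a homotopy, which Rost finds on a double deformation space.

The main theorem of F.~Ivorra's paper \cite{Ivorra} says that such a homotopy belongs to an infinite coherent family. Namely, $C^*(X,M)$ is an \emph{$A_\infty$-algebra}: there are maps $m_n:C^*(X,M)^{\otimes n}\to C^*(X,M)$ of degree $2-n$, preserving the weight $w$, such that $m_1$ is the differential, $m_2$ induces Rost's product on cohomology, and for every $n\geqslant1$
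\begin{equation}\tag{$S_n$}
\sum_{a+b+c=n}(-1)^{a+bc}\,m_{a+1+c}\circ\left(\one^{\otimes a}\otimes m_b\otimes\one^{\otimes c}\right)=0,
\end{equation}
where $a,c\geqslant0$ and $b\geqslant1$. Ivorra's construction has three stages. It introduces for each $n$ a deformation space with $n-1$ parameters, together with generalized boundary maps between its strata. It then defines products on a stabilized version of the cycle complex. Finally it transfers them to $C^*(X,M)$ by homological perturbation. Coherent functoriality of Gysin maps, with an application to Rost--Schmid complexes, has also been studied recently by F.~D\'eglise, N.~Feld and F.~Jin \cite{DFJ}.

We prove the theorem here without any of these three stages, and without the double deformation space. The idea is to let the $n$ arguments live on \emph{arbitrary} $X$-schemes $T_1,\dots,T_n$, the value living on their fibre product, and to require compatibility with flat pullbacks and proper pushforwards. We call such a family of maps an \emph{operation}. Call a chain \emph{constant} if it is pulled back from a scheme $S$ to the $X$-scheme $X\times S$. The proof consists of two observations.
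\begin{enumerate}
\item An operation of negative degree vanishes on constant chains, for reasons of dimension.
\item A closed operation which vanishes on constant chains is a boundary, because the deformation of the diagonal moves every chain to a constant one.
\end{enumerate}
The obstruction to finding $m_n$ is a closed operation of degree $3-n$. For $n=3$ it vanishes on constant chains because the cross product is associative, and for $n>3$ it does so by (1). So it is a boundary by (2). The argument gives recursive formulas for the $m_n$ in terms of Rost's basic maps.

Operations are modelled on the bivariant classes of Fulton and MacPherson, and (2) is a multilinear, chain-level form of the proof of bivariant Poincar\'e duality \cite[Proposition 17.4.2]{Fulton}. Producing coherent homotopies from the acyclicity of a complex of natural operations is the method of acyclic models \cite{EM}; see \cite{HS} for its operadic form. The induction on $n$ is the usual one for $A_\infty$-structures \cite{Stasheff,Kadeishvili}. The facts on cycle complexes that we quote are all Rost's, and they are listed in \S\ref{recall}.

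Sections 1 and 2 are preparatory, and the theorem is proved in Section 3. Section 4 contains complements which the proof does not need. Our products depend on a choice of local trivializations of $N$, as Rost's product does. We show that the choice is immaterial up to $A_\infty$-isomorphism, and we prove a projection formula. We also show that some choice is unavoidable, and that the stricter projection formula stated in \cite{Ivorra} cannot hold in general.

\subsubsection*{Conventions}
Schemes are separated and of finite type over $k$, and unlabelled products are taken over $k$. They need not be reduced or equidimensional. \emph{Flat} means flat of constant relative dimension. We fix a cycle module $M$ over $k$ with a ring structure and a smooth scheme $X$ of pure dimension $e$; a general smooth scheme is treated one component at a time. The coordinate on $\bbA^1$ is $t$. Two sign verifications are placed in the appendix.

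\section{Deformation of the diagonal}

This section contains all the geometry that we use.

\subsection{The deformation space}
Let $D$ be the space of deformation to the normal cone of the diagonal $X\hookrightarrow X\times X$; see \cite[Chapter 5]{Fulton} or \cite[\S10]{Rost}. It is flat over $\bbA^1$ and comes with a morphism
$$(p_1,p_2,t):D\to X\times X\times\bbA^1$$
which is an isomorphism over $\bbG_m$. The fibre $\{t=0\}$ is the normal bundle $\pi:N\to X$, of rank $e$, and on it $p_1=p_2=\pi$. For an $X$-scheme $W$ we put $N_W=N\times_XW$, and we again write $\pi:N_W\to W$ for the projection.

The morphism $(p_2,t):D\to X\times\bbA^1$ is flat of relative dimension $e$. This follows from the fibrewise criterion: both sides are flat over $\bbA^1$, and on each fibre the morphism is a base change of $\pr_2:X\times X\to X$ or of $\pi$.

\subsection{Deforming an $X$-scheme}\label{DT}
For an $X$-scheme $T$, put
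$$D_T=D\times_{p_2,X}T,\qquad\text{regarded as an $X$-scheme through $p_1$.}$$
The use of the two different projections is the point of the construction. The function $t$ cuts $D_T$ into a closed and an open $X$-subscheme,
$$N_T\xrightarrow{\ i\ }D_T\xleftarrow{\ j\ }X\times(T\times\bbG_m).$$
On the closed part, $\pi:N_T\to T$ is an $X$-morphism, since $p_1=p_2$ on $N$. On the open part, the structure morphism to $X$ is the first projection.

By base change, $D_T\to T\times\bbA^1$ is flat of relative dimension $e$. A flat (resp.\ proper) $X$-morphism $T'\to T$ induces a flat (resp.\ proper) $X$-morphism $D_{T'}\to D_T$.

\section{Cycle complexes}

We first list the results of \cite{Rost} that we need. We then derive from them a retraction $r$ and a deformation map $\sigma$.

\subsection{The basic maps}\label{recall}
For a scheme $T$, let
$$C(T)=\bigoplus_{x\in T}M_*(\kappa(x)),$$
with Rost's differential $d$. A chain $\alpha\in M_s(\kappa(x))$ has \emph{dimension} $\dim\alpha=\dim\overline{\{x\}}$ and \emph{level} $|\alpha|=s$. The differential lowers both by one. Thus $C^p(X,M,w)$ consists of the chains on $X$ of dimension $e-p$ and level $w-p$.

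Signs follow the Koszul rule for the parity of the level, which on $C^p(X,M,w)$ is that of $p+w$, as in \cite{Ivorra}. If a map $u$ changes the level by $|u|$, we put $\delta u=d\circ u-(-1)^{|u|}u\circ d$, and we call $u$ \emph{closed} if $\delta u=0$. We have $\delta(u\circ v)=\delta u\circ v+(-1)^{|u|}u\circ\delta v$. A family of maps is called \emph{natural} if it commutes with flat pullbacks and proper pushforwards.

\begin{enumerate}
\item[\bf R1.] Every morphism $g$ has a pushforward $g_*$, which preserves dimension and level and is closed if $g$ is proper. A flat morphism $g$ has a closed pullback $g^*$, which preserves the level and raises the dimension by the relative dimension. Both are functorial. In a cartesian square, flat pullback commutes with pushforward, proper or not \cite[4.1, 4.6]{Rost}.

\item[\bf R2.] Multiplication $\{u\}$ by a unit $u$ is closed, preserves the dimension and raises the level by one. It commutes with flat pullbacks and with pushforwards, the unit being pulled back from the target \cite[4.2, 4.3, 4.6]{Rost}.

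\item[\bf R3.] If $i:Z\to T$ is a closed immersion with open complement $j:U\to T$, then
\begin{equation}\label{split}
C(T)=C(Z)\oplus C(U)
\end{equation}
as groups, and $C(Z)$ is a subcomplex. The boundary map $\partial:C(U)\to C(Z)$ is defined by $\delta(j_*)=i_*\circ\partial$, and it is closed. The decomposition and the map $\partial$ are natural for morphisms $T'\to T$, where $T'$ is cut into the inverse images of $Z$ and $U$ \cite[\S3, 4.4, 4.6]{Rost}.

\item[\bf R4.] Let $q:T\times\bbG_m\to T$ be the projection. For the boundary map of $T\times\{0\}\subset T\times\bbA^1$ one has $\partial\circ\{t\}\circ q^*=\one$ \cite[4.5]{Rost}.

\item[\bf R5.] Pullback to a vector bundle is a quasi-isomorphism \cite[8.6]{Rost}. For $\pi:T\times\bbA^1\to T$, put
$$r=\partial_\infty\circ\{-1/t\}\circ j^*,\qquad H=\pr_{1*}\circ\{t_1-t_2\}\circ\pr_2^*.$$
Here $j^*$ is restriction to $T\times\bbG_m$, $\partial_\infty$ is the boundary map at infinity, and $\pr_1,\pr_2$ are the projections of $T\times(\bbA^2\setminus\{t_1=t_2\})$ to $T\times\bbA^1$. Then \cite[9.1]{Rost}
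\begin{equation}\label{hdata}
\delta r=0,\qquad r\pi^*=\one,\qquad H\pi^*=0,\qquad\delta H=\one-\pi^*r.
\end{equation}

\item[\bf R6.] The cross product $\times:C(T_1)\otimes C(T_2)\to C(T_1\times T_2)$ adds dimensions and levels. It is associative, closed, and natural in each variable \cite[\S14]{Rost}. For the sign in the chain rule, see \S\ref{chain}.
\end{enumerate}

\subsection{A natural retraction}
The next lemma is Rost's gluing construction \cite[\S9]{Rost}. We include the proof because we need naturality.

\begin{lemm}\label{retraction}
There is a natural family of closed maps $r:C(N_W)\to C(W)$, indexed by the $X$-schemes $W$, which lower the dimension by $e$, preserve the level, and satisfy $r\pi^*=\one$.
\end{lemm}

\begin{proof}
The maps of R5 are natural, by R1--R3. If $(r_1,H_1)$ and $(r_2,H_2)$ satisfy \eqref{hdata} for $\pi_1$ and $\pi_2$, then $(r_1r_2,\ H_2+\pi_2^*H_1r_2)$ satisfies it for $\pi_1\circ\pi_2$. Hence a trivial bundle of any rank has natural maps satisfying \eqref{hdata}.

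We construct $r$ for $Z$-schemes $W$, by noetherian induction on the closed subscheme $Z\subset X$. The empty case is trivial. Choose a nonempty open $U\subset Z$ and a trivialization of $N$ over $U$. Let $W''\subset W$ be the inverse image of $U$, and $W'$ that of the reduced complement $Z\setminus U$. We have $r'$ over $W'$ by induction, and $(r'',H)$ over $W''$ by the first paragraph. Using \eqref{split}, put
$$\theta=\one-\delta(0\oplus H),\qquad r=(r'\oplus r'')\circ\theta.$$
These maps are natural. The map $\theta$ is closed and $\theta\pi^*=\pi^*$, so $r\pi^*=\one$.

The restriction of $\theta(\alpha)$ to $N_{W''}$ is $\pi^*r''(\alpha|_{N_{W''}})$. Therefore $\theta$ takes values in the sum of the two subcomplexes $\pi^*C(W)$ and $C(N_{W'})$. The map $r'\oplus r''$ commutes with $d$ on each of them: on the first it is the inverse of $\pi^*$, and on the second it is $r'$. So $r$ is closed.
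\end{proof}

We fix such a family $r$ from now on.

\subsection{The deformation map}
Let $g:V\to S\times\bbA^1$ be flat, with restrictions $g_0$ over $S\times\{0\}$ and $g_1$ over $S\times\bbG_m$. By R2--R4,
\begin{equation}\label{special}
\partial\circ\{t\}\circ g_1^*\circ q^*=g_0^*\circ\partial\circ\{t\}\circ q^*=g_0^*.
\end{equation}

\begin{defi}
A \emph{constant chain} is a chain of the form $\beta_X:=\pr_2^*\beta\in C(X\times S)$, where $S$ is a scheme, $\beta\in C(S)$, and $X\times S$ is an $X$-scheme through the first projection.
\end{defi}

For an $X$-scheme $T$, with the notation of \S\ref{DT}, define
$$\sigma:C(T)\to C(D_T),\qquad\sigma(\alpha)=j_*\big((\{t\}\,q^*\alpha)_X\big).$$
This map raises the dimension by $e+1$ and the level by $1$. It is natural in $T$ by R1--R3, and it has the following two properties:
\begin{equation}\label{sigma}
j^*\sigma(\alpha)\ \text{is constant for every $\alpha$},\qquad\qquad\delta\sigma=i_*\circ\pi^*.
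\end{equation}
The first holds by definition. For the second, write $\sigma=j_*\circ\{t\}\circ g_1^*\circ q^*$, where $g$ is the flat morphism $D_T\to T\times\bbA^1$. All the factors are closed except $j_*$, and $\delta(j_*)=i_*\circ\partial$. Now apply \eqref{special}, in which $g_0=\pi$.

\section{Operations and higher intersection products}

We now extend the intersection product to all $X$-schemes, and we solve the equations $(S_n)$ in that setting.

\subsection{Operations}

\begin{defi}\label{operation}
An \emph{operation} of arity $n\geqslant1$ and degree $\ell$ is a family of homomorphisms
$$\phi:C(T_1)\otimes\dots\otimes C(T_n)\to C(T_1\times_X\dots\times_XT_n),$$
indexed by the $n$-tuples of $X$-schemes, such that:
\begin{enumerate}
\item in each variable, $\phi$ commutes with pullback along flat $X$-morphisms and with pushforward along proper $X$-morphisms;
\item for homogeneous chains $\alpha_\nu$, the chain $\phi(\alpha_1\otimes\dots\otimes\alpha_n)$ has dimension $\sum\dim\alpha_\nu-(n-1)e-\ell$ and level $\sum|\alpha_\nu|-\ell$.
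\end{enumerate}
We say that $\phi$ is \emph{negligible} if it vanishes whenever all its arguments are constant.
\end{defi}

The differential $d$ is an operation of arity $1$ and degree $1$. If $\phi$ and $\psi$ are operations, so is $\phi\circ(\one^{\otimes a}\otimes\psi\otimes\one^{\otimes c})$, and the degrees add. In particular $\delta\phi$ is an operation of degree $\ell+1$. Taking all $T_\nu=X$, an operation of degree $\ell$ gives a map $C^*(X,M)^{\otimes n}\to C^*(X,M)$ which raises the codimension by $\ell$ and preserves the weight.

\subsection{The product}\label{product}
Let $T_1,T_2$ be $X$-schemes and $W=T_1\times_XT_2$. The function $t$ cuts $V=D\times_{X\times X}(T_1\times T_2)$ into the closed part $N_W$ and the open part $T_1\times T_2\times\bbG_m$. Put
$$m_2(\alpha_1\otimes\alpha_2)=r\,\partial\,\{t\}\,q^*(\alpha_1\times\alpha_2)\in C(W).$$
Each map in this formula is closed and natural, so $m_2$ is a closed operation of degree $0$.

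For $T_1=T_2=X$, the map $\partial\circ\{t\}\circ q^*$ is Rost's specialization to the normal bundle of the diagonal, and $r$ induces $(\pi^*)^{-1}$ on cohomology by R5. So $m_2$ induces the intersection product, by the definition of the latter \cite[\S14]{Rost}.

On constant chains we have
\begin{equation}\label{constant}
m_2(\beta_X\otimes\gamma_X)=(\beta\times\gamma)_X.
\end{equation}
Indeed, let $T_\nu=X\times S_\nu$ and $S=S_1\times S_2$. Then $V=D\times S$ is flat over $S\times\bbA^1$, and $\beta_X\times\gamma_X$ is the pullback of $\beta\times\gamma\in C(S)$ by R6. So \eqref{special} gives $\partial\{t\}q^*(\beta_X\times\gamma_X)=\pi^*((\beta\times\gamma)_X)$, and we apply $r$.

\subsection{The $A_\infty$-structure}

\begin{theo}\label{main}
There are operations $m_n$ of arity $n$ and degree $2-n$, with $m_1=d$ and $m_2$ as in \S\ref{product}, which satisfy $(S_n)$ for all $n\geqslant1$. In particular $C^*(X,M)$ is an $A_\infty$-algebra whose first operation is the differential and whose second operation induces Rost's intersection product.
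\end{theo}

The two observations of the introduction are the following lemmas.

\begin{lemm}\label{negative}
An operation $\phi$ of degree $\ell<0$ is negligible.
\end{lemm}

\begin{proof}
By additivity it suffices to consider arguments $(\beta_\nu)_X$ with $\beta_\nu$ homogeneous and concentrated at one point $x_\nu\in S_\nu$. Since $\phi$ commutes with pushforward along closed immersions, we may replace $S_\nu$ by $\overline{\{x_\nu\}}$. The value of $\phi$ is then a chain on $X\times S_1\times\dots\times S_n$, a scheme of dimension $e+\sum\dim\beta_\nu$. This chain has dimension
$$\sum(\dim\beta_\nu+e)-(n-1)e-\ell=e+\sum\dim\beta_\nu-\ell.$$
That number is larger than the dimension of the scheme, so the chain is zero.
\end{proof}

\begin{lemm}\label{filling}
A closed negligible operation is of the form $\delta\psi$ for some operation $\psi$.
\end{lemm}

\begin{proof}
We deform one argument at a time. Fix $\nu\in\{1,\dots,n\}$, and write $u_{(\nu)}$ for $\one^{\otimes\nu-1}\otimes u\otimes\one^{\otimes n-\nu}$. Let $W=T_1\times_X\dots\times_XT_n$, and let $\widetilde W$ be the same fibre product with $D_{T_\nu}$ in place of $T_\nu$. The locus $\{t=0\}$ in $\widetilde W$ is the fibre product with $N_{T_\nu}$ in place of $T_\nu$, that is, $N_W$. We write $i$ for its inclusion and $j$ for that of its complement. Using \eqref{split}, put
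$$\rho=r\oplus0:C(\widetilde W)\to C(W).$$
Since $r$ is closed, we have
$$\rho\circ i_*=r,\qquad\delta\rho=-r\circ\partial\circ j^*.$$
A flat or proper $X$-morphism in any variable induces a morphism of the same kind on $\widetilde W$. The latter is compatible with $t$, and over $t=0$ it is the induced morphism on $N_W$. So $\rho$ is natural, by R3 and Lemma \ref{retraction}.

Let $\phi$ be any closed operation of arity $n$ and degree $\ell$. Then
$$h_\nu\phi=(-1)^\ell\,\rho\circ\phi\circ\sigma_{(\nu)}$$
is an operation of degree $\ell-1$. The maps $i$, $j$ and $\pi$ of \S\ref{DT} are $X$-morphisms, the first proper and the other two flat. Hence $\phi$ commutes with $i_*$, $j^*$ and $\pi^*$. By the Leibniz rule and \eqref{sigma},
\begin{align*}
\delta(h_\nu\phi)&=\rho\circ\phi\circ(i_*\pi^*)_{(\nu)}+(-1)^\ell\,\delta\rho\circ\phi\circ\sigma_{(\nu)}\\
&=r\circ\pi^*\circ\phi-(-1)^\ell\,r\circ\partial\circ\phi\circ(j^*\sigma)_{(\nu)}.
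\end{align*}
As $r\pi^*=\one$, the closed operation $P_\nu\phi:=\phi-\delta(h_\nu\phi)$ is given by
\begin{equation}\label{P}
P_\nu\phi=(-1)^\ell\,r\circ\partial\circ\phi\circ(j^*\sigma)_{(\nu)}.
\end{equation}
On the right, the $\nu$-th argument of $\phi$ is always constant, by \eqref{sigma}. Therefore, if $\phi$ vanishes whenever its first $\nu$ arguments are constant, then $P_\nu\phi$ vanishes whenever its first $\nu-1$ arguments are constant.

For a negligible $\phi$, descending induction on $\nu$ now gives $P_1P_2\cdots P_n\phi=0$. By telescoping,
\[
\phi=\delta\Big(\sum_{\nu=1}^nh_\nu P_{\nu+1}\cdots P_n\phi\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The terms of $(S_n)$ with $b=1$ or $b=n$ add up to $\delta m_n$ when $n\geqslant2$. So $(S_n)$ reads $\delta m_n=-R_n$, where
$$R_n=\sum_{\substack{a+b+c=n\\ 2\leqslant b\leqslant n-1}}(-1)^{a+bc}\,m_{a+1+c}\circ\left(\one^{\otimes a}\otimes m_b\otimes\one^{\otimes c}\right).$$
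The relations $(S_1)$ and $(S_2)$ hold. Let $n\geqslant3$, and suppose that $m_2,\dots,m_{n-1}$ have been found and satisfy the earlier relations. Then $R_n$ is an operation of degree $3-n$. It is closed, by the standard computation recalled in \S\ref{closed}.

It is also negligible. For $n>3$ this is Lemma \ref{negative}. For $n=3$ we have $R_3=m_2\circ(m_2\otimes\one)-m_2\circ(\one\otimes m_2)$, which vanishes on constant chains by \eqref{constant} and the associativity of the cross product. Lemma \ref{filling} now provides $m_n$.
\end{proof}

\begin{rema}\label{explicit}
The proof gives the recursion
$$m_n=-\sum_{\nu=1}^nh_\nu P_{\nu+1}\cdots P_nR_n\qquad(n\geqslant3),$$
in which the only choice is that of $r$. By \eqref{P}, each $m_n$ with $n\geqslant2$ is a finite sum of composites of cross products, Rost's four basic maps (pushforwards, pullbacks, multiplications by units and boundary maps), and projections onto the summands of \eqref{split}.
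\end{rema}

\section{Functoriality and the projection formula}

We now examine how the structure depends on $X$ and on the choices.

\subsection{Flat pullbacks and independence of choices}

\begin{prop}\label{functorial}
Let $f:Y\to X$ be a flat morphism of smooth schemes of pure dimension. Let $(m^X_n)$ and $(m^Y_n)$ be any operations as in Theorem \ref{main}, over $X$ and $Y$ respectively. Then $f^*$ is the first component of an $A_\infty$-morphism $C^*(X,M)\to C^*(Y,M)$. In particular, taking $f=\mathrm{id}$, any two choices give $A_\infty$-isomorphic structures on $C^*(X,M)$.
\end{prop}

\begin{proof}
Define \emph{$f$-operations} as in Definition \ref{operation}, but with values in $C(Y\times_XT_1\times_X\dots\times_XT_n)$ and with the dimension of the value raised by $\dim Y-e$. Lemmas \ref{negative} and \ref{filling} hold for $f$-operations. In the first proof, $X\times S_1\times\dots\times S_n$ becomes $Y\times S_1\times\dots\times S_n$. In the second, $W$ and $\widetilde W$ become $Y\times_XW$ and $Y\times_X\widetilde W$. Nothing else changes.

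Let $F_1$ be the pullback $C(T)\to C(Y\times_XT)$. We look for $f$-operations $F_n$ of degree $1-n$ satisfying the equations of an $A_\infty$-morphism \cite[\S3]{Keller}. The $n$-th equation reads $\delta F_n=Q_n$, where $Q_n$ is a signed sum of the $f$-operations
$$F_{a+1+c}\circ(\one^{\otimes a}\otimes m^X_b\otimes\one^{\otimes c})\quad(b\geqslant2),\qquad m^Y_l\circ(F_{n_1}\otimes\dots\otimes F_{n_l})\quad(l\geqslant2).$$
It has degree $2-n$ and involves only $F_1,\dots,F_{n-1}$.

If the earlier equations hold, then $Q_n$ is closed, by the usual formal argument. Let $B^X$ and $B^Y$ be the bar differentials, and let $F$ be the coalgebra map with components $F_1,\dots,F_{n-1}$. Then $G=B^YF-FB^X$ vanishes on tensors of length less than $n$, and on length $n$ it is $\pm Q_n$ up to suspension. The identity $B^YG+GB^X=0$ in length $n$ says that $\delta Q_n=0$.

Finally $Q_2=\pm\big(F_1\circ m_2^X-m_2^Y\circ(F_1\otimes F_1)\big)$ is negligible by \eqref{constant}, and $Q_n$ is negligible for $n>2$ because its degree is negative. So $F_n$ exists for all $n$. The last assertion follows, since an $A_\infty$-morphism with bijective first component is invertible.
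\end{proof}

\subsection{The projection formula}

\begin{prop}\label{projection}
For every $X$-scheme $T$, the maps
$$m_{a+1+c}:C^*(X,M)^{\otimes a}\otimes C(T)\otimes C^*(X,M)^{\otimes c}\to C(T)$$
make $C(T)$ an $A_\infty$-bimodule over $C^*(X,M)$. Flat pullbacks and proper pushforwards along $X$-morphisms are strict morphisms of bimodules. In particular, if $f:T\to X$ is proper, then
$$m_{a+1+c}\circ(\one^{\otimes a}\otimes f_*\otimes\one^{\otimes c})=f_*\circ m_{a+1+c}.$$
\end{prop}

\begin{proof}
Apply $(S_n)$ and condition (1) of Definition \ref{operation} with one of the $T_\nu$ equal to $T$ and the others equal to $X$.
\end{proof}

\begin{rema}
For a flat proper morphism $f:Y\to X$ of smooth schemes, \cite[\S4.3]{Ivorra} states a stricter formula, which in arity two is
\begin{equation}\label{strict}
m^X_2(\alpha\otimes f_*\beta)=f_*\,m^Y_2(f^*\alpha\otimes\beta).
\end{equation}
No assignment $X\mapsto m_2^X$ of closed maps inducing the intersection product satisfies this in general.

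To see it, take $k=\mathbb Q$, let $M$ be Milnor K-theory, and let $X=Y=\bbP^1$ with coordinate $x$ and $f(x)=2x$. Let $\alpha=\{x\}\in C^0(X,M,1)$ and $\beta=[0]\in C^1(X,M,1)$. Then $f^*\alpha=\alpha+\{2\}$ and $f_*\beta=\beta$. The pushforward $p_*$ to $\operatorname{Spec}k$ kills boundaries and satisfies $p_*f_*=p_*$. So \eqref{strict} would give $p_*m_2(\{2\}\otimes\beta)=0$. But $\{2\}$ and $\beta$ are cocycles, and the pushforward of their intersection product is $\pm\{2\}\neq0$ in $K^M_1(\mathbb Q)$.

Thus a product on the cycle complex cannot even be invariant under all automorphisms of $X$. Propositions \ref{functorial} and \ref{projection} are our substitutes for strict naturality.
\end{rema}

\begin{rema}
The intermediate complex $\mathscr C=\operatorname{colim}_sC^*(X\times\bbA^s,M)$ of \cite[\S3]{Ivorra} also inherits an $A_\infty$-structure. By R5, the canonical map $\iota:C^*(X,M)\to\mathscr C$ has a closed retraction $\tau$. The differential of $\mathscr C$ and the maps $\iota\circ m_n\circ\tau^{\otimes n}$, $n\geqslant2$, satisfy $(S_n)$ because $\tau\iota=\one$. We do not claim that these are the maps of \emph{loc.\ cit.} Those are defined by inverting the pullback from $X$ to a vector bundle on the stabilized complexes. That pullback is a quasi-isomorphism, but it is not surjective in general: for $X\times\bbA^1$ and Milnor K-theory, the zero section is not in its image.
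\end{rema}

\appendix
\section{Two sign verifications}

\subsection{The chain rule}\label{chain}
That the cross product is closed means
$$d(\alpha\times\beta)=d\alpha\times\beta+(-1)^{|\alpha|}\alpha\times d\beta.$$
This is \cite[14.4]{Rost}, where, as Ivorra noticed, the exponent should be the level of $\alpha$. Here is where the sign comes from. Let $\alpha$ and $\beta$ be concentrated at $x\in T_1$ and $y\in T_2$. A point of codimension one in $\overline{\{x\}}\times\overline{\{y\}}$ lies over $x$ or over $y$. On the fibre over $y$, the cross product is $\alpha_{\kappa(y)}\cdot\beta$, with differential $(d\alpha)_{\kappa(y)}\cdot\beta$. On the fibre over $x$, it is $\alpha\cdot\beta_{\kappa(x)}$, with differential $(-1)^{|\alpha|}\alpha\cdot(d\beta)_{\kappa(x)}$, by Rost's rule P3 for the residue of a product. Neither differential has a component lying over both $x$ and $y$, and their sum is the stated formula.

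\subsection{The obstruction is closed}\label{closed}
Suppose that $\delta m_b=-R_b$ for $2\leqslant b<n$, with $R_2=0$. Writing $u=a+1+c$, we get
$$-\delta R_n=\sum(-1)^{a+bc}\Big(R_u\circ(\one^{\otimes a}\otimes m_b\otimes\one^{\otimes c})+(-1)^um_u\circ(\one^{\otimes a}\otimes R_b\otimes\one^{\otimes c})\Big),$$
with the same range of summation as in $R_n$. After expanding $R_u$ and $R_b$, each composite of three $m$'s occurs exactly twice.

A nested composite
$$m_{a+1+c}\circ\Big(\one^{\otimes a}\otimes\big(m_{a'+1+c'}\circ(\one^{\otimes a'}\otimes m_{b'}\otimes\one^{\otimes c'})\big)\otimes\one^{\otimes c}\Big)$$
occurs once in each of the two terms. The exponents of $-1$ are
\begin{gather*}
(a+a')+b'(c'+c)+a+(a'+1+c')c,\\
a+(a'+b'+c')c+(a+1+c)+a'+b'c'.
\end{gather*}
A composite
$$m_{a+l+c+2}\circ(\one^{\otimes a}\otimes m_b\otimes\one^{\otimes l}\otimes m_{b'}\otimes\one^{\otimes c})$$
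occurs twice in the first term, according as $m_{b'}$ or $m_b$ is applied first. The exponents are
\begin{gather*}
(a+b+l)+b'c+a+b(l+1+c),\\
a+b(l+b'+c)+(a+1+l)+b'c+bb',
\end{gather*}
where $bb'$ is the Koszul sign. In both cases the two exponents have opposite parity. Hence $\delta R_n=0$.

\end{document}
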